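\documentclass[12pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\newtheorem{myrmk}[mythm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pseudocharacters with Logarithmically Many Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
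V.\ Lafforgue describes the semisimple homomorphisms from a group to a reductive group $H$ by infinitely many functions and relations. Weidner showed that in characteristic $0$ finitely many suffice. We prove this in every characteristic, uniformly over $\Z$, and we show that very few arguments are needed. For connected $H\subset GL_d$, all functions and all relations can be taken to involve $O(\log d)$ group elements, and for almost simple $H$ the number is logarithmic in the rank. These orders of growth are optimal. In characteristic $0$ we obtain the bound $\lceil 2\log_2 d\rceil+6$ for all reductive $H\subset GL_d$, connected or not, which is optimal up to an additive constant. We also show that for split connected $H$, finitely many functions and relations describe pseudocharacters over all seminormal rings, and in particular over all fields.
\end{abstract}

\maketitle

\section{Introduction}

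The pseudocharacters of Wiles \cite{wiles} and Taylor \cite{taylor} recognize the character of a representation by functional equations. Taylor's theorem says that a function $T$ from a group $\Gamma$ to an algebraically closed field of characteristic $0$ is a character of degree $n$ exactly when $T(1)=n$, $T(\gamma_1\gamma_2)=T(\gamma_2\gamma_1)$, and $T$ satisfies the Frobenius identity. The last is a polynomial relation involving $n+1$ elements of $\Gamma$.

For a general reductive group $H$, V.\ Lafforgue \cite[Proposition 11.7]{lafforgue} uses one function on $\Gamma^m$ for each conjugation invariant of $H^m$, for every $m$. These data classify semisimple homomorphisms over algebraically closed fields, also in positive characteristic \cite{bhkt,quast}. Weidner \cite{weidner} organized the invariants into an \emph{FFG-algebra}, that is, a functor from finitely generated free groups to commutative algebras. He proved that in characteristic $0$ this FFG-algebra is finitely presented (up to radical, in the journal version), so that finitely many functions and relations define $H$-pseudocharacters. His argument uses polarization and linear reductivity, and both fail in characteristic $p$. There, explicit descriptions are available for $GL_n$ and for some other classical groups \cite{chenevier,emerson_morel,moakher_quast}.

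We remove the restriction on the characteristic, and we determine how many group elements the functions and relations have to involve.

Throughout, $k$ is a field or an excellent Dedekind domain, such as $\Z$ or $\Z_p$. We let $H\subset GL_d$ be a smooth closed subgroup scheme over $k$, with $H^0$ reductive and $H/H^0$ finite. We conjugate by a group $G$, which is either $H^0$ or $H$. Put $A^m=k[H^m]^G$. A \emph{pseudocharacter} of $\Gamma$ over a $k$-algebra $R$ is a morphism of FFG-algebras $A^\bullet\to\Map(\Gamma^\bullet,R)$.

\begin{mydef}
A \emph{finite description of arity $N\ge1$} is a morphism of FFG-algebras $B^\bullet\to A^\bullet$ with two properties. First, $B^\bullet$ is given by finitely many generators and finitely many relations, all in degrees at most $N$. Second, for every group $\Gamma$ and every algebraically closed field $R$ over $k$, the map
\begin{equation}\label{eq_description}
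\Hom(A^\bullet,\Map(\Gamma^\bullet,R))\longrightarrow\Hom(B^\bullet,\Map(\Gamma^\bullet,R))
\end{equation}
is bijective. We write $\nu(H)$ for the least arity of a finite description.
\end{mydef}

Concretely, a finite description identifies conjugacy classes of semisimple homomorphisms with the solutions of a finite system of polynomial functional equations in $N$ group variables. The system depends neither on $\Gamma$ nor on the field. Our main result is the following.

\begin{mythm}\label{main_thm}
There is an absolute constant $c$ with the following properties.
\begin{enumerate}[(i)]
\item We always have $\nu(H)\le c\log_2(2d\,|H/H^0|)$.
\item Suppose $H$ is connected of semisimple rank $\ell$, and the character group of the center of its derived group is generated by $s$ elements. Then $\nu(H)\le c\log_2(\ell+2)+2s$. In particular, $\nu(H)=O(\log(\ell+2))$ for almost simple $H$.
\item If $k$ is a field of characteristic $0$, then $\nu(H)\le\lceil2\log_2d\rceil+6$.
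\item Conversely, $\nu(GL_d)\ge\lfloor\log_3(d+2)\rfloor$ for every $k$, and $\nu(SO_{2n})\ge\lfloor\log_2(n+1)\rfloor$ if $2\ne0$ in $k$. Over a field of characteristic $0$, for every $d$ there is a finite $H\subset GL_d$ such that $\nu(H)>2\log_2d-4$ for $G=H$.
\end{enumerate}
\end{mythm}

The bound has content even for $GL_n$, where it replaces Taylor's $n+1$ variables by logarithmically many.

\begin{mycor}\label{taylor_cor}
Let $n\ge2$, and let $T$ be a function from a group $\Gamma$ to an algebraically closed field of characteristic $0$. Suppose that $T$ restricts to a character of degree $n$ on each subgroup generated by $\lceil2\log_2n\rceil+2$ elements. Then $T$ is a character of degree $n$.
\end{mycor}

We also treat more general coefficients. A ring is \emph{seminormal} if for all $x,y$ with $x^3=y^2$ there is a unique $t$ with $x=t^2$ and $y=t^3$. Fields and normal domains are examples.

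\begin{mythm}\label{ring_thm}
\begin{enumerate}[(i)]
\item There is a finite description of arity $\nu(H)$ for which \eqref{eq_description} is bijective whenever $R$ is a normal domain with perfect fraction field, or a seminormal ring containing $\Q$.
\item If $H$ is split and connected over $\Z$, there is a finite description for which \eqref{eq_description} is bijective for every seminormal ring $R$.
\end{enumerate}
\end{mythm}

We do not assert that $B^\bullet\to A^\bullet$ is surjective or injective; what we show is that it is a universal homeomorphism in each degree. We have not obtained a logarithmic arity in Theorem \ref{ring_thm}(ii). The best constant in front of the logarithm also remains open for connected groups.

Earlier bounds on the number of arguments concern uniqueness rather than relations. Domokos's theorem on separating invariants \cite{domokos}, applied to $d\times d$ matrices, gives a bound of order $d^2$. The question of when one argument suffices was studied by Larsen \cite{larsen} and Weidner \cite{weidner}, and settled for connected compact groups by Yu \cite{yu}.

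Section \ref{general} reduces the existence of a finite description to a local-to-global statement, and proves this statement when centralizers are controlled by short tuples. Section \ref{short} finds such tuples by choosing them at random. Section \ref{few} proves the upper bounds and Theorem \ref{ring_thm}. Section \ref{application} compares local and global conjugacy and gives the examples behind the lower bounds.

\section{General Results on Truncated Pseudocharacters}\label{general}

The letter $\Omega$ always denotes an algebraically closed field over $k$. When $\Omega$ is fixed, we identify groups with their $\Omega$-points.

\subsection{Closed tuples.}
The algebra $A^m$ is finitely generated. Let $X_m=\Spec A^m$, and write $x\mapsto[x]$ for the map $H^m\to X_m(\Omega)$. This map is surjective. Each fiber contains exactly one closed $G$-orbit, which lies in the closure of every orbit of the fiber \cite{seshadri,alper}. We call a tuple \emph{closed} if its orbit is closed.

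For a cocharacter $\lambda$, let $P_\lambda$ be the group of $h\in H$ for which $\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}$ exists. A subgroup $K$ is \emph{completely reducible} if, whenever $K\subset P_\lambda$, it centralizes some $\mu$ with $P_\mu=P_\lambda$. A homomorphism is \emph{semisimple} if its image is completely reducible. A tuple is closed if and only if it generates a completely reducible subgroup \cite{richardson}, \cite[Corollary 3.7 and \S6]{bmr}. In characteristic $0$, this means that it generates a semisimple subalgebra of $M_d(\Omega)$. Each $P_\lambda$ is the intersection of $H$ with a subalgebra of $M_d(\Omega)$, so complete reducibility depends only on the linear span of $K$.

Let $F_m$ be the free group of rank $m$. An $n$-tuple of words $w\in F_m^n$ defines maps $\Gamma^m\to\Gamma^n$ and $X_m\to X_n$, which we also call $w$. A pseudocharacter over $R$ is then a family of maps $\Theta:\Gamma^m\to X_m(R)$, for $m\ge1$, such that
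\begin{equation}\label{eq_equivariance}
\Theta(w(\gamma))=w(\Theta(\gamma))\qquad(\gamma\in\Gamma^m,\ w\in F_m^n).
\end{equation}
A homomorphism $\rho$ has the pseudocharacter $\gamma\mapsto[\rho(\gamma)]$. By the Yoneda lemma, every FFG-algebra $B^\bullet$ satisfies
\begin{equation}\label{eq_yoneda}
\Hom(B^\bullet,\Map(F_m^\bullet,R))=\Hom_k(B^m,R).
\end{equation}

\subsection{Finitely many relations.}
\begin{mydef}
An \emph{$N$-pseudocharacter} is a family of maps $\Theta:\Gamma^m\to X_m(\Omega)$, for $m\le N$, which satisfies \eqref{eq_equivariance} for $m,n\le N$. We call $N$ \emph{sufficient} if, for all $\Gamma$ and $\Omega$, every $N$-pseudocharacter extends uniquely to a pseudocharacter.
\end{mydef}

By padding tuples with $1$'s, an $N$-pseudocharacter amounts to a single map $\Gamma^N\to X_N(\Omega)$ satisfying \eqref{eq_equivariance} for all $w\in F_N^N$. These are still infinitely many conditions. We can reduce them to finitely many without adding variables.

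\begin{myprop}\label{finite_prop}
A finite description of arity $N$ exists if and only if $N$ is sufficient. In that case it can be chosen so that $B^N\to A^N$ is surjective.
\end{myprop}

\begin{proof}
Suppose $B^\bullet\to A^\bullet$ is a finite description of arity $N$. An $N$-pseudocharacter $\Theta$ assigns functions to the generators of $B^\bullet$, and these satisfy the relations. The resulting morphism comes from a unique pseudocharacter $\Theta'$. By \eqref{eq_yoneda}, the map $X_N(\Omega)\to\Hom_k(B^N,\Omega)$ is injective, so $\Theta'$ extends $\Theta$.

Now suppose $N$ is sufficient. Let $W_L$ be the finite set of $N$-tuples of words of length at most $L$ in $2N$ letters. Uniqueness of extensions for $\Gamma=F_{2N}$ shows that $x,x'\in H^{2N}$ satisfy $[x]=[x']$ as soon as $[w(x)]=[w(x')]$ for all $w\in F_{2N}^N$. Since $k[H^{2N}\times H^{2N}]$ is Noetherian, there is an $L\ge1$, independent of $\Omega$, for which the tuples $w\in W_L$ are enough.

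Choose generators $f_1,\dots,f_t$ of $A^N$. A map $\Theta:\Gamma^N\to X_N(\Omega)$ consists of $t$ functions on $\Gamma^N$ satisfying the equations of $X_N$. Consider the statement
\begin{itemize}
\item[$(*)$] for each $\gamma\in\Gamma^{2N}$ there is $x\in H^{2N}$ with $\Theta(w(\gamma))=[w(x)]$ for all $w\in W_{2L}$.
\end{itemize}
This is a first-order sentence about the two-sorted structure $(\Gamma,\Omega,\Theta)$, with constants from $k$. So is \eqref{eq_equivariance}, for each fixed $w\in F_N^N$. Because $N$ is sufficient, $(*)$ follows from all the sentences \eqref{eq_equivariance} together with the equations of $X_N$ and the axioms for a group and an algebraically closed field over $k$. By the compactness theorem, only the $w$ in some finite set $W\subset F_N^N$ are needed.

Conversely, $(*)$ implies that $\Theta$ is an $N$-pseudocharacter. Indeed, the class $\Psi(\gamma)=[x]$ in $(*)$ is already determined by the equations with $w\in W_L$. Hence $\Psi(u(\gamma))=u(\Psi(\gamma))$ for each $2N$-tuple $u$ of words of length at most $2$, and therefore for each composite of such tuples. For any $v\in F_N^N$, the map $(\gamma',\gamma'')\mapsto(\gamma',v(\gamma'))$ on $\Gamma^N\times\Gamma^N$ is such a composite. The two projections of $\Psi(\gamma',\gamma'')$ are $\Theta(\gamma')$ and $\Theta(\gamma'')$, so $\Theta(v(\gamma'))=v(\Theta(\gamma'))$.

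We can therefore give $B^\bullet$ one generator in degree $N$ for each $f_i$. As relations we take finitely many equations defining $X_N$, and the coordinates of \eqref{eq_equivariance} for $w\in W$.
\end{proof}

\subsection{Gluing.}
The arguments here adapt Lafforgue's reconstruction of a homomorphism from an extremal tuple \cite{lafforgue,bhkt}, keeping count of the variables.

Write $Z(x)$ for the centralizer of a tuple $x$ in $G$. For $\xi\in X_m(\Omega)$ with closed representative $x$, let $|\xi|$ be the pair $(\dim Z(x),\,|\pi_0Z(x)|)$. These pairs are well ordered lexicographically. If $y$ is not closed, the closed orbit in its orbit closure has a centralizer of larger dimension. This gives two facts.
\begin{enumerate}[(a)]
\item If $x$ is closed, then $|[w(x)]|\ge|[x]|$. Equality holds if and only if $w(x)$ is closed and $Z(w(x))=Z(x)$.
\item If $a$ is closed and $Z(a)$ centralizes $x$, then $(a,x)$ is closed. Otherwise we would have $|[a,x]|>|[a]|$, contrary to (a).
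\end{enumerate}

\begin{mydef}
Let $r\ge1$. We say that $H$ has \emph{property $C(r)$} if for every closed tuple $x$, over every $\Omega$, there is an $r$-tuple of words $w$ such that $w(x)$ is closed and $Z(w(x))=Z(x)$.
\end{mydef}

\begin{mylemma}\label{separation_lem}
Assume $C(r)$. If $x,x'\in H^m$ satisfy $[w(x)]=[w(x')]$ for all $(r+1)$-tuples of words $w$, then $[x]=[x']$.
\end{mylemma}

\begin{proof}
We may take $x$ and $x'$ closed, with $|[x]|\le|[x']|$. Choose $w$ for $x$ as in $C(r)$. Then $|[w(x')]|=|[x]|\le|[x']|$, so by (a) the tuple $w(x')$ is closed and has centralizer $Z(x')$. After conjugating $x'$, we have $w(x)=w(x')=a$, say. By (b), the tuples $(a,x_i)$ and $(a,x_i')$ are closed. They have the same class, so they are conjugate under $Z(a)$. Since $Z(a)$ fixes $x_i$, we get $x_i=x_i'$.
\end{proof}

\begin{mylemma}\label{gluing_lem}
Let $\Theta$ be an $N$-pseudocharacter, with $N\ge r+2$. Suppose that $\alpha\in\Gamma^r$ satisfies $|\Theta(\alpha,\gamma)|=|\Theta(\alpha)|$ for all $\gamma\in\Gamma^{N-r}$. Then there is a semisimple $\rho:\Gamma\to H$ such that
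\[
\Theta(\alpha,\gamma)=[\rho(\alpha,\gamma)]\qquad(\gamma\in\Gamma^{N-r}).
\]
Moreover, $\rho(\alpha)$ is closed and has the same centralizer as $\rho(\Gamma)$.
\end{mylemma}

\begin{proof}
Fix a closed representative $a$ of $\Theta(\alpha)$. Let $\gamma\in\Gamma^j$ with $j\le N-r$. By (a), the point $\Theta(\alpha,\gamma)$ has a closed representative $(a,x)$, and $Z(a)$ centralizes $x$. Hence $x$ is unique. For $j=1$ we define $\rho(\gamma)=x$.

For general $j$, let $u$ be a word in $r+j$ letters. The tuple $(a,u(a,x))$ is closed by (b), and it represents $\Theta(\alpha,u(\alpha,\gamma))$. Thus $\rho(u(\alpha,\gamma))=u(a,x)$. Taking $u$ to be a letter gives $\rho(\alpha,\gamma)=(a,x)$. Taking $j=2$ and $u$ the product of the last two letters shows that $\rho$ is a homomorphism. Finally, $Z(a)$ centralizes $\rho(\Gamma)$, so by (b) every tuple $\rho(\alpha,\gamma)$, of any length, is closed. Some such tuple has the same linear span as $\rho(\Gamma)$, so $\rho$ is semisimple.
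\end{proof}

\begin{myprop}\label{gluing_prop}
Assume $C(r)$, and let $N\ge2r+1$. Then every $N$-pseudocharacter comes from a semisimple homomorphism, and $N$ is sufficient.
\end{myprop}

\begin{proof}
Choose $\alpha\in\Gamma^r$ minimizing $|\Theta(\alpha)|$. By $C(r)$, this is also the minimum over all tuples of length at most $N$, so Lemma \ref{gluing_lem} applies. The resulting $\rho$ satisfies $\Theta(\gamma)=[\rho(\gamma)]$ for all $\gamma\in\Gamma^{r+1}$. Lemma \ref{separation_lem} extends this to $\Gamma^N$, and also shows that $\Theta$ has only one extension.
\end{proof}

\begin{myrmk}\label{lafforgue_rmk}
Property $C(d^2)$ always holds, as one sees by choosing words that span the algebra generated by $x$. So every pseudocharacter over $\Omega$ comes from a semisimple $\rho$. Suppose that a semisimple $\rho'$ has the same pseudocharacter. Choose a tuple $\gamma$ whose image under $(\rho,\rho')$ has the same span in $M_d\times M_d$ as the image of $\Gamma$. Then $\rho(\gamma)$ and $\rho'(\gamma)$ are closed, hence conjugate, and by linearity so are $\rho$ and $\rho'$. This recovers Lafforgue's bijection for both choices of $G$.
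\end{myrmk}

\section{Short Tuples in Reductive Groups}\label{short}

In this section we fix $\Omega$ and prove $C(r)$ with $r$ logarithmic.

\subsection{Random elements.}
Let $K$ be a linear algebraic group. For a constructible subset $S\subset K$, let $\Pr(S)$ be the proportion of components of $K$ in which $S$ is dense. This is a finitely additive probability measure, invariant under translations and compatible with surjective homomorphisms. The expectation $\EE$ of a constructible function is the average of its generic values on the components. Fubini's theorem holds, because a constructible subset of a product of two irreducible varieties is dense exactly when its general fiber is dense.

All events below are first-order definable over $\Omega$, hence constructible. We will often use two observations. A proper closed subgroup has probability at most $1/2$. If $\Gamma\subset K$ is dense, then every subset of $K^r$ of positive probability meets $\Gamma^r$.

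The first lemma replaces character orthogonality in characteristic $p$. Its proof is the familiar argument for the uniqueness of a maximal destabilizing subobject. For related results on almost invariant subspaces, see \cite{kazhdan_polishchuk,polishchuk_ryan}.

\begin{mylemma}\label{average_lem}
Let $M$ be a finite-dimensional $K$-module and $F\subset M$ a subspace. Suppose that $t$ is a real number with $\dim(F\cap Y)\le t\dim Y$ for all submodules $Y$. Then $\EE_g\dim(F\cap gF)\le t\dim F$.
\end{mylemma}

\begin{proof}
For a subspace $Y$, put $\phi(Y)=\EE_g\dim(Y\cap gF)-t\dim Y$. This function is $K$-invariant, takes finitely many values, and satisfies
\[
\phi(Y+Y')+\phi(Y\cap Y')\ge\phi(Y)+\phi(Y').
\]
The subspaces which maximize $\phi$ are therefore closed under sums, and the largest one is a submodule. By hypothesis $\phi\le0$ on submodules. Hence $\phi(F)\le0$.
\end{proof}

\begin{mylemma}\label{halving_lem}
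If $M$ has no trivial composition factor, then $\EE_g\dim(F\cap M^g)\le\frac12\dim F$ for every subspace $F\subset M$.
\end{mylemma}

\begin{proof}
Let $M_0$ be a copy of $M$ with trivial action, and let $D\subset M_0\oplus M$ be the diagonal copy of $F$. The summands have no common composition factor, so each submodule $Y$ has the form $Y_0\oplus Y_1$. Then $\dim(D\cap Y)\le\min(\dim Y_0,\dim Y_1)\le\frac12\dim Y$. Now apply Lemma \ref{average_lem}, noting that $D\cap gD\cong F\cap M^g$.
\end{proof}

For finite $K$ and $F=M$, this inequality is contained in a theorem of Guralnick and Mar\'oti \cite{guralnick_maroti}.

\subsection{Linear groups.}
\begin{mylemma}\label{char0_lem}
Assume that $\Omega$ has characteristic $0$. Let $K\subset GL_d$ be reductive, with linear span $E$. Let $K_1,\dots,K_r$ be closed subgroups of finite index in $K$, each spanning $E$. Then a random element of $K_1\times\dots\times K_r$ fails to generate the algebra $E$ with probability less than $d^22^{-r}$.
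\end{mylemma}

\begin{proof}
Let $K$ act on $M_d$ by conjugation, and put $M=M_d/M_d^K$. Each $K_i$ is reductive and has commutant $M_d^K$, so it has no trivial composition factor in $M$. Applying Lemma \ref{halving_lem} $r$ times, we find that the common fixed space of the tuple in $M$ has expected dimension less than $d^22^{-r}$. When this space is zero, the tuple has the same commutant as $K$.

By the double commutant theorem, it remains to see that the tuple generates a semisimple algebra with probability $1$. Since $K$ is defined over a finitely generated field, we may check this over $\C$. There it holds because tuples from a maximal compact subgroup are Zariski dense in $K^r$.
\end{proof}

In characteristic $p$ we instead use a doubling argument, in the spirit of Erd\H{o}s and R\'enyi \cite{erdos_renyi}. We allow a radical in order to handle orthogonal groups in characteristic $2$.

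\begin{mylemma}\label{algebra_lem}
Let $K\subset GL_n$ be a closed subgroup with linear span $E$. Assume that the radical $J$ of $E$ has pairwise nonisomorphic composition factors as an $E$-bimodule. Then $4j$ random elements of $K$ fail to generate $E$ with probability at most $3n^42^{-j}$.
\end{mylemma}

\begin{proof}
\textbf{Simple factors.} Fix a simple factor $M_a$ of $E/J$. Let $E_i\subset M_a$ be the subalgebra generated by the first $2i$ elements, and put $\delta_i=\dim E_i/a^2$. Fix these elements, write $\delta=\delta_i$, and let $g,h$ be the next two. Put
\[
\delta'=\dim(E_i+gE_ih^{-1})/a^2,
\]
so that $\delta\le\delta'\le2\delta$ and $\delta'\le\delta_{i+1}$. The group $K\times K$ acts irreducibly on $M_a$. Lemma \ref{average_lem} with $t=\delta$ therefore gives $\EE(\delta'-\delta)\ge\delta-\delta^2$. As $1/\delta-1/\delta'\ge(\delta'-\delta)/(2\delta^2)$, we obtain
\[
\EE\left(\frac1{\delta_{i+1}}-1\right)\le\frac12\left(\frac1{\delta_i}-1\right).
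\]
Thus $\EE(1/\delta_j-1)\le a^22^{-j}$. If $E_j\ne M_a$, then $1/\delta_j-1\ge a^{-2}$, so this happens with probability at most $a^42^{-j}$. The sum over all simple factors is at most $n^42^{-j}$.

\textbf{Pairs of factors.} Suppose the algebra generated so far maps onto each simple factor. Its image in a product of two factors is either the whole product or the graph of an isomorphism. Such a graph is a maximal subalgebra, and the elements of $K$ which map into it form a proper closed subgroup. So it survives the next $j$ elements with probability at most $2^{-j}$. There are at most $n^2$ pairs. A subalgebra which maps onto every factor and every pair maps onto $E/J$, by the Chinese remainder theorem.

\textbf{The radical.} Suppose the algebra generated so far maps onto $E/J$. The bimodule $J/J^2$ is a direct sum of at most $n^2$ pairwise nonisomorphic simple bimodules $S$. Let $E_S$ be the quotient of $E/J^2$ by the summands other than $S$. The image of our algebra in $E_S$ is either $E_S$ or a complement to $S$. A complement is a maximal subalgebra, and again survives the last $j$ elements with probability at most $2^{-j}$. If none survives, the algebra $E'$ generated by all the elements has the property that $E'\cap J$ maps onto each $S$. It then maps onto $J/J^2$, because the $S$ are nonisomorphic. Hence $E'+J^2=E$, which forces $E'=E$.
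\end{proof}

\subsection{Reductive groups.}
Let $H$ be connected and $K\subset H$ a subgroup. Call a tuple $y$ in $K$ \emph{full} if $y$ and $K$ have the same centralizer in $H$ and lie in the same parabolic subgroups. A full tuple in a completely reducible subgroup is closed. We will use that complete reducibility is preserved by taking images in quotients of $H$ and preimages under isogenies \cite[Lemma 2.12]{bmr}.

\begin{myprop}\label{simple_prop}
There is an absolute constant $c_0$ with the following property. If $H$ is adjoint and simple of rank $\ell$, and $K\subset H$ is closed and completely reducible, then $5j$ random elements of $K$ fail to be full with probability at most $c_0\ell^42^{-j}$.
\end{myprop}

\begin{proof}
\textbf{Exceptional types.} Embed $H$ in $GL_{248}$. A tuple which generates the span $E$ of $K$ is full. Until $E$ is reached, each new element raises the dimension of the generated algebra with probability at least $1/2$. Define a random variable to be $2^{-e}$ if the current dimension is $e<\dim E$, and $0$ otherwise. Each step multiplies its expectation by at most $3/4$. So the failure probability is at most $2^{248^2}(3/4)^{5j}$.

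\textbf{Classical types.} There is an isogeny onto $H$ from $\widetilde H=SL(V)$, $Sp(V)$ or $SO(V)$, where $n=\dim V\le2\ell+1$, whose kernel on points is the group of scalars in $\widetilde H$. For type $B_\ell$ in characteristic $2$ we use the bijective isogeny from $Sp_{2\ell}$. In this way the bilinear form on $V$ is always nondegenerate. Replace $K$ by its preimage in $\widetilde H$.

We first check the hypothesis of Lemma \ref{algebra_lem}. For $SL(V)$, the $K$-module $V$ is semisimple, so $J=0$. In the other cases, take a minimal Levi subgroup containing $K$. Then $K$ lies in none of its proper parabolic subgroups \cite[Corollary 3.5]{bmr}. So
\[
V=V_0\oplus\bigoplus_i(V_i\oplus V_i^*),
\]
where the $V_i$ with $i\ne0$ are irreducible, and $V_0$ is nondegenerate with no nonzero totally singular submodule. If the bilinear form vanishes on no nonzero submodule of $V_0$, then every submodule of $V_0$ is nondegenerate, and again $J=0$.

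The remaining case occurs only for $SO(V)$ in characteristic $2$. Let $W\subset V_0$ be a nonzero submodule on which the bilinear form vanishes. On $W$ the quadratic form is the square of an invariant linear form, whose kernel must be zero. So every such $W$ is a trivial line. Fix one, and let $W^\perp$ be its orthogonal in $V_0$. Then the symplectic module $W^\perp/W$ has no nonzero totally isotropic submodule. It is therefore an orthogonal sum of irreducible modules $W_i$ of even dimension. They are pairwise nonisomorphic, since otherwise the graph of a suitably scaled isomorphism would be totally isotropic. Now $J$ kills the orthogonal complement of $V_0$, and it maps each term of $V_0\supset W^\perp\supset W\supset0$ into the next. So $J$ lies in a bimodule with the composition factors
\[
\Hom(V_0/W^\perp,W_i),\qquad\Hom(W_i,W),\qquad\Hom(V_0/W^\perp,W).
\]
These are pairwise nonisomorphic, as required.

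Except with probability $3n^42^{-j}$, the tuple $y$ of the first $4j$ elements thus generates the span of $K$. Then $y$ and $K$ lie in the same parabolic subgroups and have the same centralizer in $\widetilde H$. Let $C'$ and $C$ be the groups of elements of $\widetilde H$ which commute up to scalars with $y$ and with $K$, respectively. The scalars give a homomorphism $C'\to(\Omega^\times)^{4j}$, whose kernel lies in $C$. Elements with distinct images are linearly independent in $\End(V)$, so $[C':C]\le n^2$. For each nontrivial coset $hC$, the elements of $K$ which commute with $h$ up to a scalar form a proper closed subgroup, depending only on the coset. Hence the last $j$ elements eliminate all nontrivial cosets, except with probability $n^22^{-j}$. The resulting tuple is full in $H$.
\end{proof}

\begin{myprop}\label{short_prop}
The following hold, with absolute implied constants.
\begin{enumerate}[(i)]
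\item Let $H$ be connected of semisimple rank $\ell$, and let $Z$ be the group of $\Omega$-points of the center of its derived group. Then $H/Z$ has property $C(r)$ with $r=O(\log(\ell+2))$.
\item In general, $H$ has property $C(r)$ with $r=O(\log(2d\,|H/H^0|))$.
\end{enumerate}
\end{myprop}

\begin{proof}
First let $H$ be connected, and let $\Gamma\subset H$ be completely reducible with closure $K$. Apply Proposition \ref{simple_prop} to the simple factors of the adjoint group, of which there are at most $\ell$. If $2^j>c_0\ell^5$, we find $y\in\Gamma^{5j}$ whose image in the adjoint group is full in the image of $K$. A central commutator lies in $Z$. So centralizers in $H/Z$ are the preimages of centralizers in the adjoint group, and (i) follows.

We now enlarge $y$ so that it is full in $H$. At most $d^2$ characters of $K$ occur on lines in $M_d$ under conjugation. If $2^i>d^2$, there are $i$ elements of $\Gamma$ which do not all lie in the kernel of any nontrivial one of these characters. Add them to $y$. Suppose that $h\in H$ centralizes $y$. Then $ghg^{-1}=z(g)h$ for $g\in K$, where $z$ takes values in the center of $H$. Let $e_\psi\in M_d$ be the projection onto the eigenspace of a character $\psi$ of that center occurring in $\Omega^d$. Then $K$ acts on the line spanned by $he_\psi$ through $\psi\circ z$. This character is trivial on $y$, hence trivial. As this holds for each $\psi$, we get $z=1$. Since $\ell\le d$, we have found a full tuple of length $O(\log2d)$.

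Finally let $H$ be arbitrary, and let $\Gamma$ be generated by a closed tuple. The normal subgroup $\Gamma\cap H^0$ is completely reducible, by a theorem of Martin \cite[Theorem 3.10 and \S6]{bmr}. Choose a full tuple in it, and add at most $\log_2|H/H^0|$ elements generating $\Gamma$ modulo $\Gamma\cap H^0$. The new tuple lies in the same subgroups $P_\lambda$ as $\Gamma$, and it has the same centralizer in $H^0$. Its centralizer in $H$ then contains that of $\Gamma$ with index at most $|H/H^0|$. At most $\log_2|H/H^0|$ further elements of $\Gamma$ reduce the index to $1$.
\end{proof}

\section{Pseudocharacters with Few Arguments}\label{few}

Propositions \ref{finite_prop}, \ref{gluing_prop} and \ref{short_prop}(ii) together prove Theorem \ref{main_thm}(i). The next two parts of the theorem require more careful gluing.

\subsection{A bound in terms of the rank.}
For spin groups, $d$ is exponential in the rank. We avoid this loss by gluing modulo a finite central subgroup and then correcting by a central twist.

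\begin{proof}[Proof of Theorem \ref{main_thm}(ii)]
We may assume $s\ge1$. Fix $\Omega$, and let $Z$ and $r$ be as in Proposition \ref{short_prop}(i). We show that $N=2r+2s$ is sufficient. Bars denote images in $\overline H=H/Z$. A tuple is closed if and only if its image is.

Write $Z=\prod_{i=1}^s\mu_{e_i}(\Omega)$, with each $e_i$ invertible in $\Omega$. Define $\psi:Z^s\to\Omega^\times$ by sending $(z_1,\dots,z_s)$ to the product over $i$ of the $i$th coordinate of $z_i$. Every character of $Z^j$ has the form $\psi\circ w$ for an $s$-tuple of words $w$.

Suppose we are given $\rho:\Gamma\to H$ and $\alpha\in\Gamma^r$ such that $\overline\rho(\alpha)$ is closed and has the same centralizer as $\overline\rho(\Gamma)$. The maps $\gamma\mapsto h\rho(\gamma)h^{-1}\rho(\gamma)^{-1}$, for $\overline h$ in this centralizer, form a subgroup $\Lambda\subset\Hom(\Gamma,Z)$. For $\gamma\in\Gamma^j$, let $\Lambda(\gamma)\subset Z^j$ be its group of values. Put
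\[
\Delta=\{\delta\in\Gamma^s:\psi(\Lambda(\delta))=1\},
\]
which is a subgroup of $\Gamma^s$. We record two facts. The first comes from comparing closed orbits, and the second from duality for finite abelian groups.
\begin{enumerate}[(1)]
\item The points of $X_{r+j}(\Omega)$ above $[\overline\rho(\alpha,\gamma)]$ are the points $[z\rho(\alpha,\gamma)]$ with $z\in Z^{r+j}$. Here $z$ is unique modulo $\Lambda(\alpha,\gamma)$.
\item An element $z\in Z^j$ lies in $\Lambda(\gamma)$ if and only if $\psi(w(z))=1$ for all $s$-tuples of words $w$ with $w(\gamma)\in\Delta$.
\end{enumerate}

\textbf{Uniqueness.} Let $x,x'\in H^m$ be closed, with $[w(x)]=[w(x')]$ for all $(r+s)$-tuples $w$. By Lemma \ref{separation_lem} for $\overline H$, we may assume $x'=zx$ with $z\in Z^m$. Regard $x$ as a homomorphism $\rho:F_m\to H$, and choose $\alpha$ using $C(r)$ for $\overline H$. By (1), we have $w(z)\in\Lambda(w)$ for every $w\in F_m^s$. Applying (2) to the basis of $F_m$ shows that $x'$ is conjugate to $x$.

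\textbf{Existence.} Let $\Theta$ be an $N$-pseudocharacter. We may assume that $\Gamma$ is free of finite rank. Indeed, in general we pull $\Theta$ back along each $\gamma:F_m\to\Gamma$, extend, and evaluate at the basis; the resulting values satisfy \eqref{eq_equivariance} by uniqueness.

Apply Lemma \ref{gluing_lem} to the image of $\Theta$ for $\overline H$, with $\alpha$ chosen as in Proposition \ref{gluing_prop}. Lift the resulting homomorphism to $\rho:\Gamma\to H$. For $\gamma\in\Gamma^j$ with $j\le N-r$, write $\Theta(\alpha,\gamma)$ as in (1), and let $z(\gamma)\in Z^j/\Lambda(\gamma)$ be the class of the last $j$ coordinates. Then $z(w(\gamma))=w(z(\gamma))$ for tuples of length at most $N-r$.

Define $\theta:\Delta\to\Omega^\times$ by $\theta(\delta)=\psi(z(\delta))$. Since $2s\le N-r$, we can apply this equivariance to any pair $(\delta,\delta')\in\Gamma^s\times\Gamma^s$. It shows that $\theta$ is a homomorphism. It also shows that $\theta$ kills the commutator $[\delta,\delta']$ and the element $(\delta_i^{e_i})_i$, both of which lie in $\Delta$. These elements generate the kernel of $\Gamma^s\to\prod_i\Gamma^{\rm ab}/e_i\Gamma^{\rm ab}$. So $\theta$ extends to a character of this product, and there is $\chi\in\Hom(\Gamma,Z)$ with $\theta(\delta)=\psi(\chi(\delta))$.

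Replacing $\rho$ by $\chi\rho$ leaves $\Lambda$ unchanged and makes $\theta$ trivial. By (2), every $z(\gamma)$ is now trivial. Hence $\Theta(\gamma)=[\rho(\gamma)]$ for $\gamma\in\Gamma^{N-r}$. As $N-r\ge r+s$, the uniqueness step gives the same equality on $\Gamma^N$.
\end{proof}

\subsection{The sharp bound in characteristic zero.}
Proposition \ref{gluing_prop} compares two $r$-tuples by concatenating them, which doubles the number of variables. We now compare them through a chain of tuples of length at most $r+2$. A spectral gap shows that such chains exist.

\begin{proof}[Proof of Theorem \ref{main_thm}(iii)]
Put $r=\lceil2\log_2d\rceil+4$ and $N=r+2$. The failure probability in Lemma \ref{char0_lem} is then less than $1/16$. We show that $N$ is sufficient.

\textbf{Step 1: a candidate.} For $\xi\in X_m(\Omega)$, let $e(\xi)$ be the dimension of the algebra generated by a closed representative $x$. Equivalently, it is the rank of the form $\tr(uv)$ on the algebra generated by any representative. We have $e(w(\xi))\le e(\xi)$, with equality exactly when $w(x)$ generates the same algebra as $x$. By Lemma \ref{char0_lem}, equality holds for some $r$-tuple $w$. In particular $C(r)$ holds, and extensions are unique by Lemma \ref{separation_lem}.

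Given an $N$-pseudocharacter $\Theta$, choose $\alpha\in\Gamma^r$ maximizing $e(\Theta(\alpha))$. This is also the maximum over tuples of length at most $N$, so Lemma \ref{gluing_lem} applies. It gives a semisimple $\rho$ such that $\rho(\alpha)$ generates the span $E$ of $\rho(\Gamma)$.

Call a tuple $\gamma$ of length at most $N$ \emph{correct} if $\Theta(\gamma)=[\rho(\gamma)]$. We know that $\alpha$ and all single elements are correct. We must show that all tuples are.

\textbf{Step 2: propagation.} Let $x$ and $x'$ be closed representatives of $\Theta(\gamma)$ and $[\rho(\gamma)]$. Since single elements are correct, each word has the same trace on $x$ as on $x'$. Hence $x'=uxu^{-1}$ for some $u\in GL_d$. Write $e(\gamma)$ for the common value of $e$. We claim that, for tuples of length at most $N$,
\begin{equation}\label{eq_propagation}
\text{if }e(w(\gamma))=e(\gamma),\text{ then }w(\gamma)\text{ is correct if and only if }\gamma\text{ is.}
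\end{equation}
One direction is \eqref{eq_equivariance}. For the other, suppose that $w(\gamma)$ is correct. The tuples $w(x)$ and $w(x')$ generate the same algebras as $x$ and $x'$, so they are closed. Thus $w(x')=gw(x)g^{-1}$ for some $g\in G$. Then $u^{-1}g$ commutes with $w(x)$, hence with $x$, and $x'=gxg^{-1}$.

\textbf{Step 3: passage to a finite group.} Call $\gamma$ \emph{spanning} if $\rho(\gamma)$ generates $E$. Let $K$ be the closure of $\rho(\Gamma)$, and put $Q=K/K^0$. Generating $E$ is an open condition on $K^r$. Call $q\in Q^r$ \emph{good} if it is the image of a spanning tuple in $\Gamma^r$. By density, this means that the general point of the component $q$ generates $E$.

Two spanning tuples $\gamma,\gamma'$ with the same image $q$ are either both correct or both incorrect. To see this, choose $\zeta\in\Gamma^r$ with image $q$ such that all the tuples
\[
(\zeta_1,\dots,\zeta_j,\gamma_{j+1},\dots,\gamma_r),\qquad(\zeta_1,\dots,\zeta_j,\gamma'_{j+1},\dots,\gamma'_r)\qquad(0\le j\le r)
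\]
are spanning. This is possible because each requirement defines a nonempty open subset of the component $q$. Consecutive tuples are subtuples of one $(r+1)$-tuple, so \eqref{eq_propagation} applies. We may therefore call a good $q$ correct or incorrect. Furthermore:
\begin{itemize}
\item[$(**)$] if the entries of $h\in Q^r$ take at most two values other than $1$, and both $q$ and $qh$ are good, then $q$ is correct if and only if $qh$ is.
\end{itemize}
Indeed, lift $h$ to $\tilde h\in\{1,\delta,\delta'\}^r$, with $\delta,\delta'\in\Gamma$. By openness there is a $\gamma$ above $q$ such that both $\gamma$ and $\gamma\tilde h$ are spanning. Both are tuples of words in the $N$-tuple $(\gamma,\delta,\delta')$.

\textbf{Step 4: spanning tuples are correct.} Let $\beta$ be a spanning tuple of length at most $N$, and let $Q_0\subset Q$ be the subgroup it generates. For $0\le j\le r$, put $P_j=Q^j\times Q_0^{r-j}$. Let $S_j\subset P_j$ be the set of good correct elements, and let $\sigma_j=|S_j|/|P_j|$. The preimage of $Q_0$ in $K$ spans $E$. So by Lemma \ref{char0_lem}, less than $1/16$ of the elements of $P_j$ fail to be good.

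Choose $g\in Q$ and $g'\in Q_0$ uniformly and independently. Set $g_i=g$ for $i\le j$ and $g_i=g'$ for $i>j$. Let $h=(g_i^{\epsilon_i})_i$, where the $\epsilon_i\in\{0,1\}$ are independent fair bits. Consider the operator $Uf(q)=\EE f(qh)$ on complex functions on $P_j$. On an irreducible constituent $\pi_1\otimes\dots\otimes\pi_r$ of the right regular representation, it acts as
\[
\EE_{g,g'}\bigotimes_{i=1}^r\frac{1+\pi_i(g_i)}2.
\]
Each factor is a contraction. If $\pi_i$ is nontrivial, then $\EE\,\pi_i(g_i)=0$, and so
\[
\|Uv\|^2\le\EE\left\|\frac{v+\pi_i(g_i)v}2\right\|^2=\frac12\|v\|^2.
\]
Hence $U$ has norm at most $2^{-1/2}$ on functions of mean zero. For uniform $q\in P_j$, it follows that
\[
\Pr(q\in S_j,\ qh\notin S_j)\ge(1-2^{-1/2})\,\sigma_j(1-\sigma_j).
\]
By $(**)$, this event implies that $qh$ is not good, so its probability is less than $1/16$. Since $\frac29(1-2^{-1/2})>\frac1{16}$, we conclude that $\sigma_j\notin[\frac13,\frac23]$.

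Uniform elements of $P_j$ and $P_{j+1}$ can be coupled so that they differ in at most one entry. By $(**)$, this gives $|\sigma_j-\sigma_{j+1}|<1/16$. Thus $\sigma_0,\dots,\sigma_r$ all lie on the same side of $[\frac13,\frac23]$.

Now apply Lemma \ref{char0_lem} to the closure of the group generated by $\rho(\beta)$. It shows that more than $15/16$ of the elements of $P_0$ are images of spanning tuples of words in $\beta$. By \eqref{eq_propagation}, we get $\sigma_0>15/16$ if $\beta$ is correct, and $\sigma_0<1/16$ otherwise. So $\beta$ is correct if and only if $\sigma_r>2/3$. This condition does not depend on $\beta$, and it holds because $\alpha$ is correct.

\textbf{Step 5: all tuples are correct.} We use descending induction on $e(\gamma)$. Step 4 is the case $e(\gamma)=\dim E$. Otherwise, choose an $r$-tuple $\beta=w(\gamma)$ with $e(\beta)=e(\gamma)$. The algebra generated by $\rho(\beta)$ contains a subspace $Y$ of dimension $e(\beta)$ on which the trace form is nondegenerate. Its orthogonal complement in $E$ is nonzero and nondegenerate, and is spanned by the projections of the elements of $\rho(\Gamma)$. Choose $\delta,\delta'\in\Gamma$ whose projections pair nontrivially. Then $e(\beta,\delta,\delta')>e(\beta)$, so the $N$-tuple $(\beta,\delta,\delta')$ is correct. Hence $\beta$ is correct, and so is $\gamma$ by \eqref{eq_propagation}.
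\end{proof}

\begin{proof}[Proof of Corollary \ref{taylor_cor}]
Put $r=\lceil2\log_2n\rceil$. Characters determine semisimple representations, so the hypothesis gives an $(r+2)$-pseudocharacter for $GL_n$. Step 1 only needs the failure probability in Lemma \ref{char0_lem} to be less than $1$, so it applies with this $r$. It yields $\rho$ with $\tr\rho=T$.
\end{proof}

\subsection{Other coefficient rings.}
For imperfect fields we need to know where a pseudocharacter is defined. We begin with a linear action.

\begin{mylemma}\label{vector_lem}
Let $V$ be a $D$-dimensional representation of an algebraic group $H$ over $\F_p$. Let $F$ be a field of characteristic $p$, and let $v\in V(\overline F)^m$. Suppose that the $H$-invariant polynomials over $\F_p$ take values in $F$ on every subtuple of $v$ of length at most $D+1$. Then they take values in $F$ on $v$.
\end{mylemma}

\begin{proof}
After reordering, we have $v_j=\sum_{i\le t}a_{ji}v_i$ for all $j>t$, where $t\le D$. The commutative group $\prod_{j>t}\mathbb G_a^t$ acts on $V^m$, its $j$th factor adding linear combinations of the first $t$ vectors to the $j$th. This induces an action on $Y=\Spec\F_p[V^m]^H$.

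Let $y\in Y(\overline F)$ be the image of $(v_1,\dots,v_t,0,\dots,0)$. Let $a_j$ be the point $(a_{ji})_i$ of the $j$th factor, and put $a=\sum_ja_j$. Then $v$ maps to $a\cdot y$. By hypothesis, $y$ and all the $a_j\cdot y$ are $F$-rational.

Use $'$ and $''$ for the two maps $\overline F\to\overline F\otimes_F\overline F$. Over this ring we have $a_j'\cdot y=a_j''\cdot y$, so each $a_j'-a_j''$ fixes $y$. Then their sum fixes $y$, and $a'\cdot y=a''\cdot y$. By faithfully flat descent, $a\cdot y\in Y(F)$.
\end{proof}

To pass from $V$ to $H$, we use good filtrations for split connected reductive groups. A module of countable dimension is \emph{good} if it has an exhaustive ascending filtration by dual Weyl modules $\nabla(\lambda)$. This holds if and only if $\Ext^1(\Delta,M)=0$ for all Weyl modules $\Delta$, and then the higher $\Ext$ groups vanish as well \cite{friedlander}, \cite[II.4.16]{jantzen}. Tensor products of good modules are good, by Mathieu's theorem \cite[II.4.21]{jantzen}.

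\begin{mylemma}\label{lifting_lem}
Let $H$ be split and connected over $\Z$. There is a number $D$ such that, for each prime $p$, there are a $D$-dimensional representation $V$ over $\F_p$ and a conjugation-equivariant morphism $H_{\F_p}\to V$ for which all the maps $\F_p[V^m]^H\to\F_p[H^m]^H$ are surjective.
\end{mylemma}

\begin{proof}
The $H\times H$-module $R=\F_p[H]$ is good, with one factor $\nabla(\lambda)\otimes\nabla(-w_0\lambda)$ for each dominant weight $\lambda$. Fix a finite saturated set of dominant weights which generates the monoid of all of them. The corresponding factors form a good submodule $U\subset R$ \cite[II.4.20, II.A.15]{jantzen}. Its dimension $D$ is independent of $p$. Put $V=U^*$.

Let $I$ be the kernel of the multiplication map from the tensor algebra $T(U)$ to $R$. Highest weight vectors of $R$ of a given weight are unique up to scalar, and $R$ is a domain. So each of them is a product of highest weight vectors of $U$. This says that $\Hom(\Delta,T(U))\to\Hom(\Delta,R)$ is onto for every Weyl module $\Delta$ of $H\times H$. Since $T(U)$ is good, we get $\Ext^1(\Delta,I)=0$. So $I$ is good, and then so is the image $R'$ of $T(U)$. It follows that $\Hom(\Delta,R/R')=0$ for all $\Delta$, whence $R'=R$.

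The modules $I$, $T(U)$ and $R$ remain good for the diagonal subgroup $H$, by Mathieu's theorem. The kernel of $T(U)^{\otimes m}\to R^{\otimes m}$ is filtered by tensor products of these modules, so its first cohomology vanishes. The map is therefore surjective on invariants, and it factors through $\F_p[V^m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring_thm}]
Let $N$ be sufficient, and take $B^\bullet$ from Proposition \ref{finite_prop}, with $B^N\to A^N$ surjective. To prove that \eqref{eq_description} is bijective for $R$, it is enough to show that $\Hom_k(A^m,R)\to\Hom_k(B^m,R)$ is bijective for every $m$. For algebraically closed fields this holds by \eqref{eq_yoneda}. For perfect fields it follows by Galois descent.

The algebra $k[H^m]^H$ is finite over $k[GL_d^m]^{GL_d}$. This is due to Vinberg and Martin over fields, and to Cotner over Noetherian rings \cite{cotner}. The same then holds for $k[H^m]^{H^0}$. By Donkin's theorem \cite{donkin}, $k[GL_d^m]^{GL_d}$ is generated by coefficients of characteristic polynomials of words, and their images in $A^m$ come from $B^m$. Thus $B^m\to A^m$ is integral. This settles the case of a normal domain with perfect fraction field.

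Being integral and bijective on geometric points, $B^m\to A^m$ is a universal homeomorphism. A universal homeomorphism which induces isomorphisms on residue fields induces an isomorphism of seminormalizations, and so is bijective on points with values in any seminormal ring \cite{swan}, \cite[Tag 0EUK]{stacks}. After tensoring with $\Q$, the condition on residue fields is automatic. This proves (i).

For (ii), take a sufficient $N\ge D+1$, with $D$ as in Lemma \ref{lifting_lem}. It remains to prove bijectivity for a field $F$ of characteristic $p$. A homomorphism $B^m\to F$ extends uniquely to a point $[x]\in X_m(\overline F)$, and every subtuple of $x$ of length at most $N$ has an $F$-rational class. We have $A^j\otimes\F_p=\F_p[H^j]^H$ for all $j$ \cite[\S2]{quast}. So the image of $x$ in $V(\overline F)^m$ satisfies the hypothesis of Lemma \ref{vector_lem}. By that lemma and Lemma \ref{lifting_lem}, the point $[x]$ is $F$-rational.
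\end{proof}

\section{Application: Local vs.\ Global Conjugacy}\label{application}

\subsection{A local-to-global principle.}
Proposition \ref{finite_prop} and Remark \ref{lafforgue_rmk} turn our bounds into a statement about homomorphisms alone.

\begin{mycor}
Let $N=\nu(H)$. Suppose that on each subgroup of $\Gamma$ generated by $N$ elements we are given a $G$-conjugacy class of semisimple homomorphisms to $H(\Omega)$. Suppose that these classes are compatible with restriction, up to semisimplification. Then they come from a semisimple homomorphism $\Gamma\to H(\Omega)$, which is unique up to $G$-conjugacy.
\end{mycor}

\subsection{Lower bounds.}
The following examples prove Theorem \ref{main_thm}(iv). By Proposition \ref{finite_prop}, it is enough to exhibit truncated pseudocharacters with no extension, or with two.

\begin{myex}
Let $q\in\{2,3\}$ be invertible in $\Omega$, and suppose $t=\lfloor\log_q(d+2)\rfloor\ge2$. Let $\Gamma=(\Z/q\Z)^t$. Choose a list of $d+1$ nontrivial characters of $\Gamma$ in which every nontrivial character occurs. Let $\tau$ be their sum minus the trivial character, a virtual representation of dimension $d$.

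On each proper subgroup, some character in the list becomes trivial, so $\tau$ restricts to a true representation. Thus $\tau$ defines an $N$-pseudocharacter for $GL_d$ for every $N<t$. An extension would come from a representation agreeing with $\tau$ on all cyclic subgroups. This representation would have the same (Brauer) character as $\tau$, which is impossible since $\tau$ has a negative multiplicity. Hence $\nu(GL_d)\ge t$.
\end{myex}

The next example shows that the functions, and not only the relations, may need logarithmically many arguments. The case $t=2$, $n=3$ is Weidner's example for $SO_6$ \cite{weidner}.

\begin{myex}
Assume $2\ne0$ in $\Omega$. Let $t=\lfloor\log_2(n+1)\rfloor$ and $\Gamma=(\Z/4\Z)^t$. Choose characters $\chi_1,\dots,\chi_n$ of order $4$ whose squares include every character of order $2$. Put
\[
\rho=\bigoplus_i(\chi_i\oplus\chi_i^{-1}):\Gamma\to SO_2^n\subset SO_{2n},
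\]
and let $\rho'$ be its conjugate by a reflection. No $\chi_i$ is self-dual, so the centralizer of $\rho$ in $O_{2n}$ is a product of general linear groups. It therefore lies in $SO_{2n}$, and $\rho'$ is not $SO_{2n}$-conjugate to $\rho$.

Every proper subgroup of $\Gamma$ is killed by some $\chi_i^2$. It then acts by $\pm1$ on the $i$th plane and commutes with a reflection. So $\rho$ and $\rho'$ are conjugate on every proper subgroup, and $\nu(SO_{2n})\ge t$.
\end{myex}

\begin{myex}
Let $k$ be a field of characteristic $0$. We may assume $d\ge3$. Put $t=\lfloor\log_2(d+1)\rfloor-1$ and $n=2^{t+1}-1\le d$. Let $G=H\subset GL_n\subset GL_d$ be the group of signed permutation matrices whose underlying permutation is even.

Let $\Gamma=(\Z/2\Z)^{2t}$, and identify its character group with $\F_2^t\times\F_2^t$. Let $\rho$ be the diagonal representation given by the $n$ characters in $(\F_2^t\times0)\cup(0\times\F_2^t)$. Let $\rho'$ be its conjugate by a transposition. The centralizer of $\rho$ in $GL_n$ is diagonal, so $\rho$ and $\rho'$ are not $H$-conjugate.

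Every nontrivial character of $\Gamma$ is the quotient of two of our $n$ characters. On a proper subgroup, two of them therefore coincide, and the restriction of $\rho$ commutes with a transposition. So $\rho$ and $\rho'$ are $H$-conjugate on every proper subgroup. Hence $\nu(H)\ge2t>2\log_2d-4$.
\end{myex}

\end{document}
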